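\documentclass[aps,pre]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\begin{document}

\title{Nonconservative resonances of shearless tori in time-reversible systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive analytically the collision/reconnection scenarios of weakly coupled time-reversible phase oscillators at resonances of arbitrarily high order. The collisions differ from the Hamiltonian ones however weak the coupling is: the orbits they leave on the shearless torus have two Lyapunov exponents whose limiting ratio, which we obtain in closed form, is in general not $-1$. When the ratio is positive the collision creates an attractor amid the KAM tori. We prove that this happens for a set of rotation numbers dense in a half line, both in a chain of four oscillators and in Josephson arrays.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

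A time-reversible system need not be Hamiltonian, and yet it may be hard to tell from one. Close to integrability most of its phase space can be filled with KAM tori~\cite{sevryuk}, although nothing forbids attractors and repellers~\cite{politi,report}. Arrays of Josephson junctions~\cite{tsang} and the oscillator chain of Topaj and Pikovsky~\cite{topaj} are standard examples. Altmann, Cristadoro, and Paz\'o~\cite{acp} noticed that the symmetries of these models force the frequency of the tori to have extrema. Around the corresponding {\em shearless tori} they found numerically the collisions and reconnections of island chains known from Hamiltonian nontwist systems~\cite{howard,negrete}, and they concluded that the phenomena are the same in both classes. They also described a dissipative breakup, in which an attracting fixed point is born on a shearless torus.

Rigorous results on reconnection and meandering are available for Hamiltonian systems~\cite{simo,kaloshin}. For reversible maps it is now known that sinks and sources generically accumulate on elliptic points and KAM curves~\cite{glrt} (see also Ref.~\cite{delshams}). These theorems use arbitrary reversible perturbations, and so they do not decide what a given model does. In the chain, Gonchenko {\em et al.}~\cite{ggkt} located numerically nonconservative saddles of low period at finite coupling. They traced them to a local bifurcation~\cite{lerman} whose outcome depends on one coefficient of a normal form. At weak coupling the chain has been described as measure preserving~\cite{kruglov}. A recent numerical study of three oscillators with the same symmetries found no attractors and left open whether very small ones exist~\cite{pikovsky}.

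In this paper we treat the weakly coupled models analytically. We compute the leading term of every resonance $p$:$q$, which is of order $p+q$ in the coupling, and we obtain from it the two standard scenarios with their thresholds. Reconnections turn out to be Hamiltonian at leading order, but collisions do not. For the chain studied in Ref.~\cite{acp}, the saddles left on the off-diagonal shearless torus have transverse and tangential Lyapunov exponents that satisfy
\begin{equation}\label{eq.main}
-\frac{\lambda_\perp}{\lambda_\parallel}\longrightarrow\frac{2p+q-2}{2p+q}
\end{equation}
as the coupling goes to zero, whereas the Hamiltonian value is $1$. In other cases the analogous limit is negative, and there is a third scenario in which the collision produces an attractor. We prove these statements for a dense set of rotation numbers in the chain, and for all resonances except 1:1 in almost every array of three junctions of which two are identical. To our knowledge this is the first proof that these models are nonconservative arbitrarily close to their quasiperiodic regime.

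The models and their shearless tori are introduced in Sec.~\ref{sec.tori}. Flows are studied in Sec.~\ref{sec.flows} and maps in Sec.~\ref{sec.maps}. Section~\ref{sec.conclusions} contains the conclusions, and the calculation of the resonant terms is given in the Appendix.

\section{Shearless tori of reversible phase oscillators}\label{sec.tori}

We consider three phases coupled through their sines, with a symmetry $\psi_1\leftrightarrow\psi_3$:
\begin{equation}\label{eq.family}
\begin{aligned}
\dot\psi_j&=\omega+\varepsilon\,[A(\sin\psi_j-cS)-bD\sin\psi_2],\qquad j=1,3,\\
\dot\psi_2&=1+\varepsilon\,[D\sin\psi_2-gAS],
\end{aligned}
\end{equation}
where $S=(\sin\psi_1+\sin\psi_3)/2$ and $AD\neq0$. The control parameters are $\varepsilon>0$ and $\omega>0$. A negative $\omega$ is made positive by $\psi_{1,3}\to-\psi_{1,3}$, which changes the signs of $b$ and $g$.

Both flows of Ref.~\cite{acp} belong to this family. The phase differences in a chain of four oscillators with frequency differences $(\pm\omega,1,\pm\omega)$ obey Eq.~(\ref{eq.family}) with
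\begin{equation}\label{eq.chain}
A=D=-2,\qquad c=0,\qquad (b,g)=\pm(1/2,1).
\end{equation}
We speak of the {\em monotone} chain for the upper sign, which is the case explored in Ref.~\cite{acp}, and of the {\em zigzag} chain for the lower one. The Josephson array is $\dot\psi_j=\Omega_j+a_j\sin\psi_j+\frac13\sum_i\sin\psi_i$, with parameters $(\Omega,a)$ for junctions 1 and 3 and $(\tilde\Omega,\tilde a)$, $\tilde\Omega>0$, for junction 2. After a rescaling of time it corresponds to
\begin{equation}\label{eq.jj}
\varepsilon=\frac1{\tilde\Omega},\quad \omega=\frac{|\Omega|}{\tilde\Omega},\quad A=a,\quad D=\tilde a+\frac13,\quad c=-\frac2{3a},\quad (b,g)=\pm\Big(\frac{-1}{1+3\tilde a},\,c\Big),
\end{equation}
the sign being that of $\Omega$. We call the array {\em generic} if $a$ and $\tilde a$ are algebraically independent over the rationals. This is true for almost all $(a,\tilde a)$.

Let $\phi_j=\psi_j-\pi/2$, $\eta=(\phi_1+\phi_3)/2$, $\xi=(\phi_1-\phi_3)/2$, and $x=\cos\xi$. Then
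\begin{equation}\label{eq.flow}
\begin{aligned}
\dot\xi&=-\varepsilon A\sin\eta\,\sin\xi,\\
\dot\eta&=\omega+\varepsilon\,[(1-c)Ax\cos\eta-bD\cos\phi_2],\\
\dot\phi_2&=1+\varepsilon\,[D\cos\phi_2-gAx\cos\eta].
\end{aligned}
\end{equation}
For $\varepsilon<\varepsilon_*=1/(|D|+|gA|)$ the section $\phi_2=0$ defines a global Poincar\'e map $P$. The flow is reversed by $G:(\eta,\phi_2)\to(-\eta,-\phi_2)$, and it commutes with
\[
\Sigma_0:\xi\to-\xi,\qquad \Sigma_1:(\xi,\eta)\to(\pi-\xi,\eta+\pi).
\]
These symmetries single out the two shearless tori of Ref.~\cite{acp}. The diagonal torus (DT) is $\xi=0$. The off-diagonal shearless torus (ST) tends to $\xi=\pi/2$ as $\varepsilon\to0$. We write $\xi_0$ for either position, and $x_0=\cos\xi_0$.

A Jacobian that differs from one pointwise may be an artifact of the coordinates (see Sec.~\ref{sec.maps}). We therefore call $P$ {\em conservative} if it has an invariant density bounded between two positive constants. A single periodic orbit whose multipliers have a product $J\neq1$ excludes this, because $j$ periods multiply the area of a small enough neighborhood by approximately $J^j$. Reversibility forces $J=1$ for orbits that are invariant under $G$, but not for the others.

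\section{Continuous-time systems}\label{sec.flows}

Fix coprime positive integers $p$ and $q$, and let $n=p+q$ and $\theta=q\eta-p\phi_2$. For $\omega$ close to $p/q$ we remove all nonresonant harmonics up to order $\varepsilon^{2n}$ by finitely many Lie transformations. These are analytic and commute with $G$ and $\Sigma_{0,1}$. We keep the names of the variables. Apart from a remainder $O(\varepsilon^{2n+1})$, the new vector field depends only on $\theta$ and $\xi$, and $\dot\phi_2=1+O(\varepsilon^2)$. By reversibility $\dot\xi$ is odd in $\theta$. By symmetry the $\theta$-independent part of $\dot\theta$ is a polynomial in $x^2$. Its value at $x_0$,
\[
\mu=q\omega-p+O(\varepsilon^2),
\]
is the detuning of the shearless torus, and we use it as a parameter instead of $\omega$.

It is shown in the Appendix that the normal form is
\begin{equation}\label{eq.nf}
\begin{aligned}
\dot\theta&=\mu+q\varepsilon^d(x^2-x_0^2)[T+o(1)]
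+\Lambda\varepsilon^n\big\{[kxh(x)-m(1-x^2)h'(x)]\cos\theta+o(1)\big\},\\
\dot\xi&=\Lambda\varepsilon^n\big\{(m-1)h(x)\sin\xi\,\sin\theta+o(1)\big\},
\end{aligned}
\end{equation}
where
\begin{equation}\label{eq.mk}
m=p+bq,\qquad k=pg+(1-c)(q-m),\qquad \Lambda=(q/2)^{n-1}A^q(-D)^p .
\end{equation}
The terms $o(1)$ are analytic and vanish with all their derivatives as $\varepsilon\to0$ and $\omega\to p/q$. The function $h$ is a polynomial with the parity of $q-1$, given by the finite sum~(\ref{eq.trees}). The order $d$ and the coefficient $T$ of the twist are, for $n>d$,
\begin{equation}\label{eq.twist}
d=2,\quad T=\frac{cA^2(1-c+g\omega)}{2\omega}\quad(c\neq0);\qquad\quad
d=4,\quad T=\frac{2(2\omega^2-1)}{\omega(1-\omega^2)}\quad(\text{both chains}),
\end{equation}
evaluated at $\omega=p/q$. The essential feature of Eq.~(\ref{eq.nf}) is that the {\em same} polynomial $h$ enters both components. It is complicated for large $n$, but it drops out of the ratio of the Lyapunov exponents.

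Let $h_0=h(0)$ for odd $q$ and $h_0=h'(0)$ for even $q$. We say that the resonance is {\em nondegenerate} if
\begin{equation}\label{eq.nd}
n>d\qquad\text{and}\qquad T\,m\,(m-1)\,k\,h(1)\,h_0\neq0 .
\end{equation}
We prove in the Appendix that this holds in the following cases.
\begin{enumerate}
\item[(a)] In a generic Josephson array, for every resonance other than 1:1.
\item[(b)] In the monotone chain, if $p\ge5$ is prime, $q\not\equiv0,1,2 \pmod p$, and $q<p(p-1)$. It also holds for the resonances 2:3 and 3:4 illustrated in Ref.~\cite{acp}.
\item[(c)] In the zigzag chain, if $p\geq5$ is prime and $3\le q<p$.
\end{enumerate}
Taking $p$ large, we see that the fractions $p/q$ in (b) are dense in $(0,\infty)$ and those in (c) are dense in $(1,\infty)$, for each parity of $q$ separately. The condition $n>d$ says that the twist dominates the resonant term. In the chain it fails for 1:1 and 1:2, the two resonances for which Ref.~\cite{acp} reports a more complicated scenario.

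\subsection{Collisions and reconnections}

Consider first the DT with any $q$, or the ST with even $q$. Then $\Sigma_0$ or $\Sigma_1$ reflects $\xi-\xi_0$ at fixed $\theta$, so that $\dot\xi$ in Eq.~(\ref{eq.nf}), including its $o(1)$ term, is odd in $\xi-\xi_0$. Near $\xi_0$ the resonant terms of $\dot\theta$ and $\dot\xi$ are $\varepsilon^n\alpha\cos\theta$ and $\varepsilon^n\kappa\alpha(\xi-\xi_0)\sin\theta$, with
\begin{equation}\label{eq.kappa}
\begin{aligned}
\alpha_{\rm DT}&=\Lambda k\,h(1), &\qquad \kappa_{\rm DT}&=\frac{m-1}{k},\\
\alpha_{\rm ST}&=-\Lambda m\,h'(0), &\qquad \kappa_{\rm ST}&=\frac{m-1}{m}.
\end{aligned}
\end{equation}
Put $\delta=|\alpha|\varepsilon^n$, $\xi-\xi_0=|\alpha/(qT)|^{1/2}\varepsilon^{(n-d)/2}y$, and $\mu=\pm\delta\nu$, where the sign is that of the coefficient of $(\xi-\xi_0)^2$ in $\dot\theta$. We use the slow time $\delta t$ and, if necessary, reflect $\theta$ or shift it by $\pi$. In the limit $\varepsilon\to0$,
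\begin{equation}\label{eq.collision}
\theta'=\nu+y^2+\cos\theta,\qquad y'=\kappa\,y\sin\theta .
\end{equation}
This field is divergence free only for $\kappa=1$. Near $\nu=\pm1$ it reduces to the local normal forms of Refs.~\cite{lerman,ggkt}, and Eq.~(\ref{eq.kappa}) determines the coefficient that is left free there.

For the ST with odd $q$ let $\beta=\Lambda(m-1)h(0)$, $\delta=\varepsilon^{(2n+d)/3}$, $\xi-\pi/2=\varepsilon^{(n-d)/3}y$, and $\mu=\delta\nu$. The limit is now
\begin{equation}\label{eq.reconnection}
\theta'=\nu+qTy^2,\qquad y'=\beta\sin\theta,
\end{equation}
which is the usual Hamiltonian model of reconnection~\cite{howard,negrete}.

These limits control the full system in the following sense. Let $\mathbf X$ be the vector field~(\ref{eq.collision}) or~(\ref{eq.reconnection}). After rescaling, the remainder $O(\varepsilon^{2n+1})$ is still $o(\delta)$. Taking $\phi_2$ as time and integrating over $2\pi q$, we get
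\begin{equation}\label{eq.Pq}
P^q=\mathrm{Id}+2\pi q\,\delta\,[\mathbf X+o(1)]
\end{equation}
in the $C^1$ norm, for bounded $y$ and $\nu$. Suppose that $\nu$ stays away from the values at which $\mathbf X$ has a degenerate equilibrium. The implicit function theorem, applied to $(P^q-\mathrm{Id})/\delta$, then gives for small $\varepsilon$ exactly one $p$:$q$ orbit for each equilibrium, and no others in this region. An eigenvalue $\lambda$ of the equilibrium gives a Floquet exponent $\delta[\lambda+o(1)]$. If $\sin\theta=0$ the orbit is invariant under $G$ by uniqueness, so that $J=1$ and centers of $\mathbf X$ give elliptic orbits. Finally, an iterate of order $1/\delta$ of Eq.~(\ref{eq.Pq}) converges in $C^1$ to the time-one map of $\mathbf X$. Compact pieces of the invariant manifolds of the saddles therefore converge to the separatrices of $\mathbf X$.

The equilibria of Eq.~(\ref{eq.collision}) with $y\neq0$ lie at $\theta=0$, $y^2=-1-\nu$ and at $\theta=\pi$, $y^2=1-\nu$. Their eigenvalues satisfy $\lambda^2=2\kappa y^2\cos\theta$. For $|\nu|<1$ there are two equilibria on the torus $y=0$, at $\cos\theta=-\nu$, with eigenvalues $-\sin\theta$ and $\kappa\sin\theta$. The corresponding orbits are exchanged by $G$ and have
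\begin{equation}\label{eq.J}
-\frac{\lambda_\perp}{\lambda_\parallel}=\kappa+o(1),\qquad
\ln J=\pm2\pi q|\alpha|\varepsilon^n\big[(\kappa-1)\sqrt{1-\nu^2}+o(1)\big].
\end{equation}
They exist in a tongue of the parameter plane of width
\begin{equation}\label{eq.width}
\Delta\omega=\frac{2|\alpha|}{q}\,\varepsilon^{p+q}\,[1+o(1)],
\end{equation}
with the power law familiar from Arnold tongues~\cite{arnold}. The twist plays no role on the DT itself, so there Eqs.~(\ref{eq.J}) and~(\ref{eq.width}) require only $kh(1)\neq0$.

Every nondegenerate resonance thus follows one of three scenarios.
\begin{enumerate}
\item[(i)] {\em Collision of saddles} [Eq.~(\ref{eq.collision}), $\kappa>0$]. For $\nu<-1$ there are two island chains in phase. Their saddles meet at $\nu=-1$ and are replaced by two saddles on the torus, which form a dipole with the two centers. All four orbits disappear at $\nu=1$. The sequence is the Hamiltonian one, but for $\kappa\neq1$ one saddle of the dipole contracts area and the other expands it.

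\item[(ii)] {\em Reconnection} [Eq.~(\ref{eq.reconnection})]. For $\nu T<0$ there are two chains out of phase, at $y=\pm y_0$ with $y_0^2=-\nu/(qT)$. The Hamiltonian $\nu y+qTy^3/3+\beta\cos\theta$ takes the values $\pm(|\beta|-\frac23q|T|y_0^3)$ at their saddles. The separatrices exchange their relative position when these values cross zero. By continuity in $\nu$, the full system has a heteroclinic orbit between the two chains at some
\begin{equation}\label{eq.threshold}
\mu=-\big(\tfrac94\,qT\beta^2\big)^{1/3}\,\varepsilon^{(2n+d)/3}\,[1+o(1)].
\end{equation}

\item[(iii)] {\em Collision of centers} [Eq.~(\ref{eq.collision}), $\kappa<0$]. For $\nu<-1$ there are again two chains in phase, but now the elliptic orbits meet first. They are replaced by an {\em attractor} and a {\em repeller} on the torus. These persist throughout $|\nu|<1$ and disappear together with the two saddles at $\nu=1$. This scenario has no Hamiltonian counterpart.
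\end{enumerate}

For the monotone chain $m=p+q/2$ and $k=q/2$, so that
\begin{equation}\label{eq.monotone}
\kappa_{\rm ST}=\frac{2p+q-2}{2p+q},\qquad \kappa_{\rm DT}=\frac{2p+q-2}{q}.
\end{equation}
This proves Eq.~(\ref{eq.main}). Both numbers are positive, which explains why the collisions seen in Ref.~\cite{acp} look Hamiltonian. Neither equals one for $p\geq2$, so no smooth change of variables makes them Hamiltonian. For the 3:4 collision on the ST, $h=7x(3-x^2)/17280$ gives $\kappa=4/5$ and $\Delta\omega\simeq(224/9)\,\varepsilon^7$.

\subsection{Dissipative breakup of the shearless torus}

For the zigzag chain $m=p-q/2$ and $k=3q/2-2p$. Hence
\begin{equation}\label{eq.zigzag}
\kappa_{\rm DT}=-\frac{2p-q-2}{4p-3q},
\end{equation}
which is negative for all the resonances in (c). {\em Tongues with an attractor on the DT therefore reach the axis $\varepsilon=0$ at a dense set of frequencies $\omega>1$.} The bifurcation at their border $\nu=1$ is of the type that Ref.~\cite{acp} found for fixed points.

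In contrast to that example, the attractors coexist with quasiperiodic motion in almost the whole phase space. To see this we use the reversible small-twist theorem~\cite{sevryuk}. It concerns analytic annulus maps $(\eta,I)\to(\eta+\gamma[I+f_1],\,I+\gamma f_2)$, $0<\gamma\le1$, that are reversed by $\eta\to-\eta$. If $f_{1,2}$ are small enough on a fixed complex neighborhood, with a bound independent of $\gamma$, then KAM circles fill all but a prescribed fraction of the annulus. In all three scenarios $\mu=o(\varepsilon^d)$ and $n>d$. By Eq.~(\ref{eq.nf}), $P^q$ has the required form with $\gamma=\varepsilon^d$ and $I=2\pi qT(x^2-x_0^2)$ on every closed annulus that avoids $x=0,\pm1$. The fraction of phase space occupied by KAM tori thus tends to one as $\varepsilon\to0$.

So far $\varepsilon$ had to be smaller than a bound that depends on $p/q$. The loss of conservativity can be extended to the whole range $0<\varepsilon<\varepsilon_*$, where $\varepsilon_*=1/4$ for the chains. Let $r$ be the rotation number of the DT. Let $\mathcal N$ be the set of parameters $(\varepsilon,\omega)$ for which the DT carries a periodic orbit with $J\neq1$ and $\lambda_\parallel\neq0$. This set is open, and $P$ is not conservative in it. We claim that {\em every point with $0<\varepsilon<\varepsilon_*$ and irrational $r$ lies in the closure of $\mathcal N$}, provided that $r>0$ for the monotone chain and $r>1$ for the zigzag chain.

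Indeed, let $f$ be the lift of $P$ restricted to the DT. Since $\dot\phi_2>0$, we have $\partial f^q/\partial\omega>0$, and $f^q\to\pm\infty$ as $\omega\to\pm\infty$. The equation $f^q(\eta)=\eta+2\pi p$ thus defines an analytic function $\omega_{p/q}(\eta,\varepsilon)$ for all $\eta$ and $0<\varepsilon<\varepsilon_*$. The Jacobian $J(\eta,\varepsilon)$ of this orbit is analytic too. If $kh(1)\neq0$ and $\kappa_{\rm DT}\neq1$, Eqs.~(\ref{eq.J}) and~(\ref{eq.width}) show that neither function is constant in $\eta$ for small $\varepsilon$. By analyticity the same is true for all $\varepsilon$ outside a discrete set. So, except for countably many $\varepsilon$, each such tongue cuts out an interval of $\omega$ in which all but finitely many points belong to $\mathcal N$. Now $r$ is continuous, and it is strictly increasing in $\omega$ where it is irrational~\cite{katok}. Every neighborhood of such a point therefore meets one of these intervals, because the fractions in (b) and (c) are dense. This proves the claim.

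\subsection{Josephson arrays}

For a generic array $kh(1)\neq0$ at all resonances, including 1:1, where $h=1$. Moreover $\kappa_{\rm DT}\neq1$, since $k-m+1$ is a polynomial in $b$ and $c$ that contains the term $qbc$. The preceding argument then applies to every tongue. Hence {\em the nonconservative parameters contain an open and dense subset of the region $0<\varepsilon<\varepsilon_*$, $r>0$.}

Scenario (iii) occurs on both shearless tori. Take first $\Omega>0$, $a<-4/3$, and $\tilde a<-1$, so that $0<b,c<1/2$. Then $m>1$ and $k=(1-c)(1-b)q-(1-2c)p$. The DT carries an attractor in {\em every} tongue with
\begin{equation}\label{eq.jjDT}
\frac pq>\frac{(1-b)(1-c)}{1-2c}.
\end{equation}
On the ST, by Eq.~(\ref{eq.kappa}), an attractor appears when $q$ is even and
\begin{equation}\label{eq.jjST}
0<p+bq<1 .
\end{equation}
This requires $b<0$, which holds for one of the two signs of $\Omega$. There are then infinitely many solutions: take $q=2^j$ and $p=\lceil|b|q\rceil$, which is odd whenever the $j$th binary digit of the irrational number $|b|$ is zero.

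The results on the orbits of the DT extend to arrays of any size $N\geq3$ with $N-1$ identical junctions and coupling $\frac1N\sum_i\sin\psi_i$. On the torus where the identical junctions are in phase, the dynamics is given by Eq.~(\ref{eq.flow}) with $\xi=0$, $A=a$, $D=\tilde a+1/N$, $c=g=-(N-1)/(Na)$, and $b=-1/(1+N\tilde a)$, for $\Omega>0$. Each of the $N-2$ transverse directions obeys the linearized equation for $\xi$. Equation~(\ref{eq.kappa}) thus gives all the transverse exponents, and Eq.~(\ref{eq.jjDT}) gives attractors in generic arrays with $0<b,c<1/2$.

\section{Discrete-time systems}\label{sec.maps}

The explicit example of a non-Hamiltonian nontwist map in Ref.~\cite{acp} is
\begin{equation}\label{eq.oldmap}
\bar Y=\frac{Y+\mathrm a\sin2\pi X}{1+\mathrm b\,Y\sin2\pi X},\qquad \bar X=X+\cos2\pi\bar Y,
\end{equation}
on the strip $|Y|<\sqrt{\mathrm{a/b}}$, with $\mathrm a,\mathrm b>0$ and $\mathrm{ab}<1$. The nonconservative effects of Sec.~\ref{sec.flows} cannot occur in it. With $Y=\sqrt{\mathrm{a/b}}\,\tanh I$, the addition formula for $\tanh$ gives
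\[
\bar I=I+\operatorname{artanh}\big(\sqrt{\mathrm{ab}}\,\sin2\pi X\big),\qquad
\bar X=X+\cos\big(2\pi\sqrt{\mathrm{a/b}}\,\tanh\bar I\big).
\]
This is a composition of two shears, so the map~(\ref{eq.oldmap}) is area preserving in the variables $(X,I)$.

A nonconservative example is
\begin{equation}\label{eq.newmap}
\bar Y=e^{2\chi}Y+\mathrm a\,e^{\chi}\sin X,\qquad \bar X=X+\pi+\mu-\bar Y^2 \pmod{2\pi},\qquad \chi=\mathrm b\sin2X .
\end{equation}
It is the product of the involutions $(X,Y)\to(-X,\bar Y)$ and $(X,Y)\to(\pi+\mu-Y^2-X,Y)$, and it commutes with $\Sigma:(X,Y)\to(X+\pi,-Y)$. For $\mathrm b=0$ it is the standard nontwist map~\cite{negrete}.

At $\mu=\mathrm a^2/(8\cosh^2\mathrm b)$ the point $X=\pi/4$, $Y=-\mathrm a/(\sqrt8\cosh\mathrm b)$ is mapped to its image under $\Sigma$. It therefore belongs to a $\Sigma$-invariant 1:2 orbit. The derivative of the map composed with $\Sigma$ has, at this point,
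\[
\det=-e^{2\mathrm b},\qquad \mathrm{tr}=1-e^{2\mathrm b}-\frac{\mathrm a^2e^{\mathrm b}}{2\cosh\mathrm b}.
\]
The stability conditions $|\det|<1$ and $|\mathrm{tr}|<1+\det$ become $\mathrm b<0$ and $0<\mathrm a^2<4\sinh2|\mathrm b|$. The shearless 1:2 resonance thus contains an attractor arbitrarily close to the integrable limit $\mathrm a=\mathrm b=0$.

\section{Conclusions}\label{sec.conclusions}

We have derived the two scenarios observed in Ref.~\cite{acp}, with their thresholds, at resonances of arbitrarily high order. The analogy with Hamiltonian systems holds at leading order for reconnections. For collisions there is an invariant $\kappa$, given by Eq.~(\ref{eq.kappa}), which does not approach its Hamiltonian value when the coupling vanishes. Its sign decides whether the collision leaves nonconservative saddles or an attractor-repeller pair on the shearless torus. The width of the tongues and the contraction rates are both of order $\varepsilon^{p+q}$, so these effects are easily missed in simulations. Equations~(\ref{eq.zigzag})--(\ref{eq.jjST}) indicate where to look for the attractors.

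Several questions remain open. In the monotone chain we have found nonconservative saddles but no attractors. To obtain attractors from heteroclinic tangencies, as in Ref.~\cite{ggkt}, one would have to control the splitting of the separatrices of the dipole. Our density results do not settle what happens on a prescribed line of the parameter plane, such as $\omega=1$. It would also be interesting to know whether the nonconservative resonances affect the critical breakup of the shearless torus.

\section*{Appendix}

We compute here the coefficients of Eq.~(\ref{eq.nf}) and prove statements (a)--(c). Three of the tools are borrowed. Keeping one exponential of each cosine is the idea behind the semistandard map~\cite{greene}. The substitution~(\ref{eq.subs}) is a variant of the reduction of Watanabe and Strogatz~\cite{watanabe}. Tree expansions are standard for Lindstedt series~\cite{gallavotti}.

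\subsection*{1. The resonant term}

Assign to the harmonic $e^{i(\ell_1\phi_1+\ell_2\phi_2+\ell_3\phi_3)}$ the weight $\ell_1+\ell_3-\ell_2$. Each term of the perturbation has order one in $\varepsilon$ and weight $\pm1$. Orders and weights add under Lie brackets. Hence the weight never exceeds the order, and the two are equal only for terms built from $e^{i\phi_1}$, $e^{i\phi_3}$, and $e^{-i\phi_2}$ alone. Since $e^{i\theta}$ has weight $n$, it first appears at order $n$, and its coefficient can be computed from the system truncated to these three exponentials. The truncated system has no resonant terms of lower order. The coefficient is therefore that of the first secular term in the expansion of its solutions.

Set $\omega=p/q$, $Z_j=\frac12q\varepsilon Ae^{i\phi_j}$, $W=-\frac12q\varepsilon De^{-i\phi_2}$, and $\tau=it/q$. The truncated system is
\begin{equation}\label{eq.lv}
\frac{d\ln Z_j}{d\tau}=p+Z_j-c\,\frac{Z_1+Z_3}2+bW,\qquad
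\frac{d\ln W}{d\tau}=-q+W+g\,\frac{Z_1+Z_3}2 .
\end{equation}
Let $\xi$ and $x$ now denote the unperturbed constant values. Let $U=ue^{p\tau}$ and $V=ve^{-q\tau}$, with constants $u,v$ of order $\varepsilon$, and substitute
\begin{equation}\label{eq.subs}
Z_{1,3}=\frac{U\rho^c\sigma^{-b}}{e^{\mp i\xi}-s},\qquad W=\frac{V\rho^{-g}}{\sigma},\qquad \rho^2=1-2xs+s^2,\qquad \zeta=\int_0^s\rho^{-c}ds .
\end{equation}
Equations~(\ref{eq.lv}) are satisfied if
\begin{equation}\label{eq.ham}
\frac{d\zeta}{d\tau}=UF'(\sigma),\qquad \frac{d\sigma}{d\tau}=-VE'(\zeta),\qquad\text{where}\quad F'=\sigma^{-b},\quad E'=\rho^{-g}.
\end{equation}
To check this, note that Eq.~(\ref{eq.ham}) makes $-Z_{1,3}$, $-(Z_1+Z_3)/2$, and $-W$ the logarithmic derivatives of $e^{\mp i\xi}-s$, $\rho$, and $\sigma$. Thus the truncated complex system is Hamiltonian, although the real one is not. This is why a single polynomial appears in Eq.~(\ref{eq.nf}).

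We solve Eq.~(\ref{eq.ham}) by iteration around a constant $(\zeta,\sigma)$. The terms of the Taylor expansion are labeled by rooted trees, with a black vertex for each factor $U$ and a white one for each factor $V$. Edges join vertices of different colors. Integration of a branch with $i$ black and $j$ white vertices gives a factor $1/(ip-jq)$ if its root is black, and $-1/(ip-jq)$ if it is white. The first secular terms come from trees with $q$ black and $p$ white vertices. Their total frequency is zero, so the factor of an edge $e$ does not depend on the position of the root. It is $1/w_e$ with $w_e=ip-jq$, where $i$ and $j$ count the vertices on the side of the black end of $e$. Here $0\le j<p$ and $i\geq1$, so $w_e\neq0$.

Each vertex carries a derivative of $F$ or $E$ whose order is its degree, and the root carries one more. Summing over the positions of the root is therefore a differentiation. The secular terms of $(\zeta,\sigma)$ are $u^qv^p\tau\,(\partial_\sigma K,-\partial_\zeta K)$, with
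\begin{equation}\label{eq.trees}
K=\sum_{\mathcal T}\frac1{|\mathrm{Aut}\,\mathcal T|}\prod_{\rm black}F^{(\deg)}(\sigma)\prod_{\rm white}E^{(\deg)}(\zeta)\prod_e\frac1{w_e},\qquad h(x)=K\big|_{\zeta=0,\ \sigma=1}.
\end{equation}
The sum runs over the unrooted trees with $q$ black and $p$ white vertices, and $\mathrm{Aut}\,\mathcal T$ is the group of their color-preserving symmetries.

The derivatives of $K$ follow from homogeneity. The current value of $\cos\xi$ is $\hat x=(Z_1+Z_3)/(2\sqrt{Z_1Z_3})=(x-s)/\rho$, and for any function $H$,
\begin{equation}\label{eq.der}
\partial_\zeta\big[\rho^{-j}H(\hat x)\big]=\rho^{-j-1+c}\big[j\hat xH-(1-\hat x^2)H'\big].
\end{equation}
In each tree the numbers $\deg-1$ add up to $p-1$ over the black vertices and to $q-1$ over the white ones. It follows that $h$ is a polynomial with the parity of $q-1$, and that
\[
K=\sigma^{1-m}\rho^{-l}h(\hat x),\qquad l=pg+(q-1)(1-c).
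\]
The resonant monomial is
\[
M=(Z_1Z_3)^{q/2}W^p=u^qv^p\rho^{-(l+1-c)}\sigma^{-m}=\tfrac12q\Lambda\varepsilon^ne^{i\theta}.
\]
At $\zeta=0$, $\sigma=1$ the secular rates of $\zeta$ and $\sigma$ are $(1-m)Mh$ and $-M[lxh-(1-x^2)h']$. At this point $\partial_\zeta\hat x=x^2-1$ and $\partial_\zeta\ln\rho=-x$. The chain rule gives the secular rates
\[
\frac{d\hat x}{d\tau}=(m-1)(1-x^2)Mh,\qquad \frac{d\ln M}{d\tau}=M\big[kxh-m(1-x^2)h'\big],
\]
with $k=(l+1-c)(1-m)+ml$, which is the value in Eq.~(\ref{eq.mk}). Returning to $t$, $\theta$, and $\xi$ and adding the complex conjugate terms, we obtain the resonant part of Eq.~(\ref{eq.nf}).

\subsection*{2. The twist}

The number $T$ is the coefficient of $\varepsilon^dx^2$ in the average of $\dot\eta-\omega\dot\phi_2$. For $\omega\neq1$, the first-order solution of Eq.~(\ref{eq.flow}) gives
\[
\langle x\cos\eta\rangle=-\frac{\varepsilon A(1-cx^2)}{2\omega},\qquad \langle\cos\phi_2\rangle=-\frac{\varepsilon D}2 .
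\]
Substitution into Eq.~(\ref{eq.flow}) yields the first formula in Eq.~(\ref{eq.twist}).

In the chain $\phi_1$ and $\phi_3$ interact only through $\phi_2$. The averages then first depend on $\xi$ at fourth order, through the product of $e^{i\phi_1}$, $e^{-i\phi_3}$, $e^{i\phi_2}$, and $e^{-i\phi_2}$ and its conjugate. Write the monotone chain as $\dot\phi_i=\omega_i+\varepsilon\sum_jC_{ij}\cos\phi_j$ and expand in trees with the four vertices $1^+$, $3^-$, $2^+$, $2^-$. Each vertex gives a factor $\varepsilon/2$. An edge from a parent $i^\pm$ to a child of type $j$ gives $\pm C_{ij}/w$, where $w$ is the frequency of the branch of the child. Here $C_{13}=0$, $C_{22}=-2$, neighbors have $C_{ij}=1$, and no $w$ vanishes. There are four trees for each sign $e=\pm1$, with the following products of edge factors:
\begin{center}
\begin{tabular}{lcc}
\hline
tree & \quad root $1^+$\quad & \quad sum for the roots $2^+$, $2^-$\\
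\hline
star with center $2^e$ & $2e/\omega^2$ & $-4/\omega^2$\\
path $1^+,2^e,2^{-e},3^-$ & $-2/[\omega^2(\omega+e)]$ & $4e/[\omega^2(\omega+e)]$\\
path $2^{-e},1^+,2^e,3^-$ & $-1/[\omega(\omega-e)]$ & $0$\\
path $1^+,2^e,3^-,2^{-e}$ & $1/[\omega(\omega+e)]$ & $0$\\
\hline
\end{tabular}
\end{center}
Summed over $e$, the columns give $-4/[\omega(\omega^2-1)]$ and $-8/(\omega^2-1)$. Including the conjugate terms, they are multiplied by $2(\varepsilon/2)^4\cos2\xi=\varepsilon^4x^2/4+\mathrm{const}$. The coefficients of $\varepsilon^4x^2$ in $\langle\varepsilon\cos\phi_{1,3}\rangle$ and $\langle\varepsilon\cos\phi_2\rangle$ are thus $t_1=-1/[\omega(\omega^2-1)]$ and $t_2=-2/(\omega^2-1)$. Then $T=t_2-2t_1-2\omega(t_1-t_2)$, which is the second formula in Eq.~(\ref{eq.twist}). The calculation also holds for negative $\omega$ and its result is odd in $\omega$, so the zigzag chain has the same $T$. It vanishes at no rational $\omega$.

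\subsection*{3. Nondegeneracy}

In cases (a)--(c) the conditions on $n$, $T$, $m$, and $k$ follow directly from Eqs.~(\ref{eq.mk}) and~(\ref{eq.twist}). It remains to show that $h(1)h_0\neq0$. The terms of Eq.~(\ref{eq.trees}) have both signs, so cancellations must be excluded.

{\em Generic arrays.} By Eq.~(\ref{eq.der}), $h$ is a polynomial in $x$, $b$, $c$, and $g$ with rational coefficients. Every black vertex that is not a leaf contributes a factor $b$, and every such white vertex a factor $g$. Exactly one tree has at most one such vertex of each color. It has a black vertex of degree $p$ and a white vertex of degree $q$, and it alone gives the part of $h$ of lowest order in $(b,c,g)$. Since $-\ln\rho=\sum_{j\geq1}s^j\cos(j\xi)/j$, this part is a nonzero multiple of $bg\cos[(q-1)\xi]$. The factor $b$ is absent if $p=1$, and $g$ is absent if $q=1$. As a polynomial in $x$, $\cos[(q-1)\xi]$ equals $1$ at $x=1$. At $x=0$ it has the value $\pm1$ for odd $q$ and the derivative $\pm(q-1)$ for even $q$. So $h(1)$ and $h_0$, restricted to $g=\pm c$, are nonzero polynomials in $b$ and $c$. They cannot vanish when $b$ and $c$ are algebraically independent, which proves (a).

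{\em Chains.} Here there is no free parameter, and we work modulo the prime $p\geq5$. In both (b) and (c), $p$ does not divide $q(q-1)(q-2)$. We call a rational number integral if its denominator is prime to $p$, and a unit if its numerator is prime to $p$ as well. We write $[s^j]$ for the coefficient of $s^j$. Let
\[
f_i=\binom{-b}{i},\qquad R(s)=\rho^{-g}=\sum_i r_i(x)s^i .
\]
Then $F^{(i+1)}=i!f_i$ and $E^{(i+1)}=i!r_i$ at $\zeta=0$, $\sigma=1$. The denominators of $f_i$ and $r_i$ are powers of two. The polynomial
\[
Q(x)=\frac1p[s^{q-1}]R^p=\frac1{q-1}[s^{q-2}]R^{p-1}R'
\]
has integral coefficients.

The group $\mathrm{Aut}\,\mathcal T$ acts freely on the choices of one edge together with a cyclic order of the edges at every vertex. Hence $(n-1)\prod(\deg-1)!/|\mathrm{Aut}\,\mathcal T|$ is an integer. Since $p$ does not divide $n-1$, powers of $p$ enter the denominator of a term of Eq.~(\ref{eq.trees}) only through the $w_e$. Now $p$ divides $w_e=ip-jq$ only for $j=0$, which means that $e$ ends in a black leaf and $w_e=p$. Consequently only trees with $q-1$ or $q-2$ black leaves can contribute to $p^{q-2}h$ modulo $p$.

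In a tree with $q-1$ black leaves, the remaining black vertex is joined to all the white ones. These trees contribute to $h$ exactly
\begin{equation}\label{eq.h1}
h_1=p^{1-q}\,\frac{f_{p-1}}p\,[s^{q-1}]\Big(\sum_i\frac{r_is^i}{q-ip}\Big)^p .
\end{equation}
The series in parentheses is congruent to $R/q$ modulo $p$, so the $p$th powers are congruent modulo $p^2$. We shall see that $f_{p-1}/p$ is integral. Therefore $p^{q-2}h_1\equiv q^{-p}(f_{p-1}/p)\,Q$.

In a tree with $q-2$ black leaves, the two remaining black vertices share one white neighbor and have $i,j\geq1$ further ones, with $i+j=p-1$. The two edges at the shared neighbor have $w_e\equiv-iq$ and $-jq$. The edges to the further neighbors have $w_e\equiv q$. The sum over the positions of the leaves gives $[s^{q-2}]R^{p-1}R'$. The contribution $h_2$ of these trees thus satisfies
\[
p^{q-2}h_2\equiv q^{-p-1}(q-1)\,BQ,\qquad B=\frac12\sum_{\substack{i+j=p-1\\ i,j\geq1}}\frac{f_if_j}{ij}.
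\]

To evaluate the two constants let $L=p/2-b$, which is an integer congruent to $-b$. The numbers $-b-i$, $0\le i\le p-1$, run through all residues. The one with $i=L\le p-2$ equals $-p/2$, and the product of the others is congruent to $(p-1)!$. The numerator of $f_{p-1}$ contains all of them except the last, which is congruent to $1-b$. Hence $f_{p-1}/p\equiv-1/[2(1-b)]$.

Next, $f_i\equiv\binom Li$ for $i<p$. For $b=1/2$ only the term $i=j=L$ survives in $B$, and $B\equiv1/(2L^2)\equiv2$. For $b=-1/2$ the terms $i=L-2,L-1,L$ survive, and $2B\equiv(L-1)/(L-2)+L^2/(L-1)^2\equiv4/3$. In both cases $B\equiv1/(1-b)$. Adding the two contributions, we arrive at
\begin{equation}\label{eq.congruence}
p^{q-2}\,h(x)\equiv\frac{q-2}{2(1-b)\,q^{p+1}}\;Q(x)\pmod p .
\end{equation}

The prefactor is a unit. By definition $pQ$ is the Gegenbauer polynomial $C_{q-1}^{(gp/2)}$, whose standard values give
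\[
Q(1)=\frac g{q-1}\prod_{i=1}^{q-2}\Big(1+\frac{gp}i\Big).
\]
The value $Q(0)$ for odd $q$, and $Q'(0)/(q-1)$ for even $q$, are given up to sign by the same expression with the product restricted to even $i$. A factor with $i$ prime to $p$ is congruent to one, and in case (c) there are no others. In case (b) we have $g=1$, and the remaining factors are $(j+1)/j$ with $i=jp$ and $1\le j\le p-2$. These are units too. By Eq.~(\ref{eq.congruence}), $h(1)$ and $h_0$ do not vanish.

The two low resonances in (b) are computed directly, with $r_i$ the Legendre polynomials. For 2:3, Eq.~(\ref{eq.h1}) is the whole sum and gives $h=-1/48$. For 3:4, $h=h_1+h_2$ with
\[
h_1=\frac{69x-35x^3}{34560},\qquad
h_2=\frac1{72}\,[s^2]\,R'\Big(\sum_i\frac{r_is^i}{(4-3i)(3i-1)}\Big)^2=\frac{21x^3-27x}{34560}.
\]
Thus $h=7x(3-x^2)/17280$, and both resonances are nondegenerate.

\begin{thebibliography}{99}
\bibitem{sevryuk} M. B. Sevryuk, {\em Reversible Systems}, Lecture Notes in Mathematics Vol. 1211 (Springer, Berlin, 1986).
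\bibitem{politi} A. Politi, G. L. Oppo, and R. Badii, Phys. Rev. A {\bf 33}, 4055 (1986).
\bibitem{report} J. A. G. Roberts and G. R. W. Quispel, Phys. Rep. {\bf 216}, 63 (1992).
\bibitem{tsang} K. Y. Tsang, R. E. Mirollo, S. H. Strogatz, and K. Wiesenfeld, Physica D {\bf 48}, 102 (1991).
\bibitem{topaj} D. Topaj and A. Pikovsky, Physica D {\bf 170}, 118 (2002).
\bibitem{acp} E. G. Altmann, G. Cristadoro, and D. Paz\'o, Phys. Rev. E {\bf 73}, 056201 (2006).
\bibitem{howard} J. E. Howard and S. M. Hohs, Phys. Rev. A {\bf 29}, 418 (1984).
\bibitem{negrete} D. del-Castillo-Negrete, J. M. Greene, and P. J. Morrison, Physica D {\bf 91}, 1 (1996).
\bibitem{simo} C. Sim\'o, Regul. Chaotic Dyn. {\bf 3}, 180 (1998).
\bibitem{kaloshin} V. Kaloshin, I. Koval, and Y. Pan, arXiv:2606.09696.
\bibitem{glrt} S. V. Gonchenko, J. S. W. Lamb, I. Rios, and D. Turaev, Dokl. Math. {\bf 89}, 65 (2014).
\bibitem{delshams} A. Delshams, S. V. Gonchenko, V. S. Gonchenko, J. T. L\'azaro, and O. Sten'kin, Nonlinearity {\bf 26}, 1 (2013).
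\bibitem{ggkt} A. S. Gonchenko, S. V. Gonchenko, A. O. Kazakov, and D. V. Turaev, Physica D {\bf 350}, 45 (2017).
\bibitem{lerman} L. M. Lerman and D. Turaev, Regul. Chaotic Dyn. {\bf 17}, 318 (2012).
\bibitem{kruglov} V. P. Kruglov and S. P. Kuznetsov, arXiv:1906.10451.
\bibitem{pikovsky} A. Pikovsky, arXiv:2612.40883.
\bibitem{arnold} V. I. Arnold, Russ. Math. Surv. {\bf 38}(4), 215 (1983).
\bibitem{katok} A. Katok and B. Hasselblatt, {\em Introduction to the Modern Theory of Dynamical Systems} (Cambridge University Press, Cambridge, 1995), Sec. 11.1.
\bibitem{greene} J. M. Greene and I. C. Percival, Physica D {\bf 3}, 530 (1981).
\bibitem{watanabe} S. Watanabe and S. H. Strogatz, Physica D {\bf 74}, 197 (1994).
\bibitem{gallavotti} G. Gallavotti, Commun. Math. Phys. {\bf 164}, 145 (1994).
\end{thebibliography}

\end{document}
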